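# Expansions of arbitrary finite localities

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the two main theorems of Chermak's *Finite Localities II* [Ch3]. We take the language of [Ch2] and [Ch3] for granted, and we quote their November 2021 versions with the prefixes "I" and "II". Mappings are written on the right. Localities are finite, but other partial groups need not be.

Let $(\mathcal L,\Delta,S)$ be a locality on $\mathcal F$. An *expansion* of $\mathcal L$ is a locality $(\mathcal L^+,\Delta^+,S)$ whose restriction to $\Delta$ is $\mathcal L$. Theorems A1 and A2 of [Ch3] assume that $\mathcal L$ is *proper*: $\mathcal F^{cr}\subseteq\Delta$, and every $N_{\mathcal L}(P)$ with $P\in\Delta$ is of characteristic $p$. They provide a unique proper expansion on $\mathcal F$ to each $\mathcal F$-closed set between $\Delta$ and $\mathcal F^s$, and a bijection between the two sets of partial normal subgroups. Henke's versions [He1], [He2] also assume properness, while II.5.6 and II.5.7 reach the quotients of proper localities. We remove both conditions of properness and determine what has to take their place.

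For a finite group $X$, let $\mathcal S_p(X)$ be the poset of non-identity $p$-subgroups of $X$. Call an expansion $\mathcal L^+$ *tight* if $\mathcal S_p(N_{\mathcal L^+}(P)/P)$ is simply connected (in particular, connected) for every $P\in\Delta^+-\Delta$. A homomorphism $\mathcal L\to\mathcal H$ of partial groups is *$\Delta^+$-admissible* if it carries every word $w\in\mathbf W(\mathcal L)$ with $S_w\in\Delta^+$ into $\mathbf D(\mathcal H)$. Call $\mathcal L^+$ *free over $\mathcal L$* if every such homomorphism extends uniquely to $\mathcal L^+$.

**Theorem A1.** *Let $(\mathcal L,\Delta,S)$ be any locality, with fusion system $\mathcal F$.*

(a) *There is an $\mathcal F$-closed set $\widehat\Delta$ such that, for $\mathcal F$-closed $\Delta^+\supseteq\Delta$, a tight expansion $(\mathcal L^+,\Delta^+,S)$ exists if and only if $\Delta^+\subseteq\widehat\Delta$. It is a locality on $\mathcal F$ and is generated by $\mathcal L$.*

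(b) *Let $\mathcal L^+$ be tight, and let $(\widetilde{\mathcal L},\Delta^+,S)$ be any expansion of $\mathcal L$ with the same objects. Then the identity map on $\mathcal L$ extends uniquely to a homomorphism $\mathcal L^+\to\widetilde{\mathcal L}$, and this is an isomorphism onto the partial subgroup generated by $\mathcal L$. In particular, tight expansions are unique up to unique isomorphism.*

(c) *An expansion of $\mathcal L$ is tight if and only if each of its restrictions to an object set containing $\Delta$ is free over $\mathcal L$.*

If $p$ divides $|X|$, let $X^*$ be the *punctured group* of $X$: the restriction of $X$ to the non-identity subgroups of a Sylow $p$-subgroup. Let $\mathfrak X$ be the class of those $X$ for which $X=\langle X^*\rangle$ and $K\mapsto K\cap X^*$ is a bijection from the normal subgroups of $X$ to the partial normal subgroups of $X^*$.

**Theorem A2.** *Let $(\mathcal L^+,\Delta^+,S)$ be an expansion of any locality $(\mathcal L,\Delta,S)$.*

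(a) *If $\mathcal L^+$ is tight, then $\mathcal N^+\mapsto\mathcal N^+\cap\mathcal L$ is an isomorphism from the poset of partial normal subgroups of $\mathcal L^+$ to that of $\mathcal L$.*

(b) *More generally, this holds if $N_{\mathcal L^+}(P)/P\in\mathfrak X$ for all $P\in\Delta^+-\Delta$.*

(c) *No further group of order divisible by $p$ can be added to $\mathfrak X$ in* (b), *even if $\mathcal L^+$ is required to be proper.*

The proof rests on a local description of partial normal subgroups, which decides for every expansion which of them extend. A *normal family* in $\mathcal L$ consists of normal subgroups $K_P\trianglelefteq N_{\mathcal L}(P)$, for $P\in\Delta$, such that
$$(K_P)^g=K_{P^g}\ \text{ if }P\le S_g,\qquad K_P\cap N_{\mathcal L}(Q)=K_Q\cap N_{\mathcal L}(P)\ \text{ if }P\trianglelefteq Q\le S.$$

**Theorem B.** *For any locality $(\mathcal L,\Delta,S)$, the map $\mathcal N\mapsto(\mathcal N\cap N_{\mathcal L}(P))_{P\in\Delta}$ is a bijection from the partial normal subgroups of $\mathcal L$ to the normal families in $\mathcal L$.*

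If only the condition $\mathcal F^{cr}\subseteq\Delta$ is dropped, there is an explicit existence theorem. Following Henke, say that $\mathcal L$ has *objective characteristic $p$* if all normalizers of objects are of characteristic $p$. For an $X$-module $V$, define $H^n(X^*;V)$ by the usual cochain formulas, restricted to words in $\mathbf D(X^*)$.

**Theorem C.** *Let $(\mathcal L,\Delta,S)$ have objective characteristic $p$ and saturated fusion system $\mathcal F$. Let $\Delta^+$ be $\mathcal F$-closed with $\Delta\subseteq\Delta^+\subseteq\mathcal F^s$. For $P\in\mathcal F^{cr}\cap(\Delta^+-\Delta)$ put $X_P=\mathrm{Out}_{\mathcal F}(P)$.*

(a) *If each map $H^2(X_P;Z(P))\to H^2(X_P^*;Z(P))$ is onto, then $\mathcal L$ has an expansion $(\mathcal L^+,\Delta^+,S)$ on $\mathcal F$ of objective characteristic $p$.*

(b) *An expansion of this kind is tight if and only if each $\mathcal S_p(X_P)$ is simply connected.*

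*Both conditions hold if each $\mathcal S_p(X_P)$ is $2$-connected.*

For proper $\mathcal L$ these conditions are empty. Thus $\mathcal F^s\subseteq\widehat\Delta$, and Chermak's two theorems are special cases of ours. The cohomological condition is sharp, by 6.4.

As an illustration take $G=GL_n(2)$ with $n\ge4$ and $p=2$. The poset attached to a unipotent radical has the homotopy type of the building of its Levi factor, and the posets attached to other $2$-subgroups are contractible (Borel–Tits and [Qu]). So $G$ is a tight expansion of its restriction to the overgroups of the radicals of parabolic subgroups of rank at most $2$. For large $n$ most of $\mathcal F^{cr}$ is missing from this $\Delta$, and yet $\widehat\Delta$ is strictly larger than $\mathcal F^s$.

Several ideas are borrowed. The construction in section 2 adapts Chermak's elementary expansions [Ch1, section 5]. Lemma 2.4 is a form of Henke's extension lemma [He2, Lemma 3.1]; see also [Ch4, section 10]. The case division in 3.2 comes from section 4 of [Ch3]. For families of $p'$-groups, Theorem B is essentially I.4.12 and the signalizer functor theorems of Henke, Libman and Lynd [HLL]. Connectivity of $p$-subgroup posets is a familiar source of generators and relations; compare [As], [Br], [Gr] and [Mo]. The cocycle argument for Theorem C is a local form of the obstruction theory of [BLO].

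The surjectivity in Theorem A2(a) uses the Signalizer Functor Theorem, and through it the classification of finite simple groups. Nothing else does. We do not list the members of $\mathfrak X$, and for a general locality $\widehat\Delta$ is found by descent rather than by a closed formula.

Sections 1 and 2 set up the constructions, and section 3 proves Theorem B. Section 4 studies $\mathfrak X$. Theorems A1 and A2 are proved in section 5 and Theorem C in section 6. Section 7 contains examples.

## Section 1: Localities and punctured groups

We shall use the following known facts, often without comment.

**Lemma 1.1.** *Let $(\mathcal L,\Delta,S)$ be a locality on $\mathcal F$, let $P\in\Delta$ and $\mathcal N\trianglelefteq\mathcal L$, and put $T=S\cap\mathcal N$.*

(a) *A word $w$ is in $\mathbf D$ if and only if $S_w\in\Delta$, and then $S_w\le S_{\Pi(w)}$. If $P\le S_g$ then $c_g:N_{\mathcal L}(P)\to N_{\mathcal L}(P^g)$ is an isomorphism of groups, and these isomorphisms respect products* (I.2.3, I.2.6, I.2.7).

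(b) *Every $\mathcal F$-homomorphism on $P$ is some $c_g$. The group $P$ is fully normalized if and only if $N_S(P)$ is Sylow in $N_{\mathcal L}(P)$. In that case each $U\in P^{\mathcal F}$ is conjugated to $P$ by some $g$ with $N_S(U)\le S_g$* (II.2.1, II.2.2).

(c) *$T$ is strongly closed in $\mathcal F$, and $s^{-1}s^g\in T$ for all $g\in\mathcal N$ and $s\in S_g$* (cf. I.3.1; the element equals $(g^{-1})^sg$).

(d) *Each $f\in\mathcal L$ is a product $nh$ with $n\in\mathcal N$, $h\in N_{\mathcal L}(T)$ and $S_f=S_{(n,h)}$* (I.3.11, I.3.12).

(e) *$\mathcal N$ is the kernel of a homomorphism $\rho$ onto a locality whose objects are the groups $Q\rho$, $Q\in\Delta$* (I.4.3–I.4.5). ∎

Passing to an expansion changes neither $S_w$ for $w\in\mathbf W(\mathcal L)$ nor $N_{\mathcal L}(P)$ for $P\in\Delta$. An expansion is *elementary* if its new objects form one conjugacy class. Adding classes in decreasing order of the size of their members, one obtains any expansion as a sequence of elementary ones.

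**Definition 1.2.** Let $M$ be a finite group, $S_0$ a Sylow $p$-subgroup, and $R<S_0$ a normal subgroup of $M$. Write $M_R^*$, or $M^*$ when $R$ is understood, for the restriction of $M$ to the strict overgroups of $R$ in $S_0$. Let $\widetilde M$ be the group with generators $[g]$ for $g\in M^*$ and relations $[g][h]=[gh]$ for $(g,h)\in\mathbf D(M^*)$. Let $\epsilon:\widetilde M\to M$ be the natural homomorphism.

Every homomorphism from $M^*$ to a group factors uniquely through $\widetilde M$.

**Lemma 1.3.** *The poset $\mathcal S_p(M/R)$ is connected if and only if $M=\langle M^*\rangle$. It is simply connected if and only if $\epsilon$ is an isomorphism.*

*Proof.* Identify the poset with that of the $p$-subgroups $Q>R$ of $M$. Let $E$ be the simplicial set whose $n$-simplices are the tuples $(a_0,\dots,a_n)\in M^{n+1}$ with $S_0^{a_0}\cap\dots\cap S_0^{a_n}>R$. The group $M$ acts freely on $E$ by right multiplication.

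Sending a simplex to this intersection is an equivariant contravariant functor from the category of simplices of $E$ to the poset. The simplices whose image contains $Q$ are all the tuples from the non-empty set $\{a\mid Q\le S_0^a\}$, and they form a contractible simplicial set. By Quillen's Theorem A the functor is a homotopy equivalence.

The map $(a_0,\dots,a_n)\mapsto(a_0a_1^{-1},\dots,a_{n-1}a_n^{-1})$ identifies the $n$-simplices of $E/M$ with the words of length $n$ in $\mathbf D(M^*)$. Hence $\pi_1(E/M)=\widetilde M$, and the covering $E\to E/M$ has monodromy $\epsilon$. Both assertions follow. ∎

If $O_p(M)>R$ then $M^*=M$ as partial groups, so the poset is simply connected.

## Section 2: Elementary expansions

**Hypothesis 2.1.** $(\mathcal L,\Delta,S)$ is a locality on $\mathcal F$, the subgroup $R\notin\Delta$ is fully normalized in $\mathcal F$, and $\Delta^+=\Delta\cup R^{\mathcal F}$ is $\mathcal F$-closed.

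Assume this throughout the section. By II.3.6, $N_{\mathcal L}(R)$ is a locality on $N_{\mathcal F}(R)$ whose objects are the strict overgroups of $R$ in $N_S(R)$. By the same result we may fix, for each $U\in R^{\mathcal F}$, an element $x_U\in\mathcal L$ with $U^{x_U}=R$ and $N_S(U)\le S_{x_U}$. Take $x_R=\mathbf 1$.

Every elementary expansion $\mathcal L^+$ gives rise to this situation. Choose a fully normalized new object $R$. The conjugating elements supplied by 1.1(b) lie in $\mathcal L$, because $N_S(U)\in\Delta$; so the new class is $R^{\mathcal F}$. Put $M=N_{\mathcal L^+}(R)$. For $w\in\mathbf W(M)$ we have $S_w\in\Delta$ if and only if $N_{S_w}(R)>R$. Therefore
$$N_{\mathcal L}(R)=M\cap\mathcal L=M_R^*$$
as partial groups. We keep the letters $R$ and $M$ for this purpose whenever an elementary expansion is given.

For $g\in\mathcal L$ and $U\in R^{\mathcal F}$ with $U\le S_g$, put $m(U,g)=x_U^{-1}gx_{U^g}$.

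**Lemma 2.2.** *The element $m(U,g)$ is defined and lies in $N_{\mathcal L}(R)$, and $g=x_U\,m(U,g)\,x_{U^g}^{-1}$ in $\mathcal L$. If $w=(g_1,\dots,g_n)\in\mathbf D$ conjugates $U_0\in R^{\mathcal F}$ successively to subgroups $U_1,\dots,U_n$ of $S$, then*
$$m(U_0,g_1)\cdots m(U_{n-1},g_n)=m(U_0,\Pi(w)),$$
*the product being defined in $\mathcal L$.*

*Proof.* Since $U_0<S_w$, the group $P=N_{S_w}(U_0)$ is in $\Delta$. Put $x_i=x_{U_i}$. The word
$$(x_0,x_0^{-1},g_1,x_1,x_1^{-1},\dots,g_n,x_n,x_n^{-1})$$
is in $\mathbf D$ via $P$. All assertions follow by associativity. ∎

Let $G$ be a group, possibly infinite, and let $N_{\mathcal L}(R)\to G$ be an injective homomorphism, regarded as an inclusion. Let $\Phi$ be the groupoid with objects $R^{\mathcal F}$, arrows $(U,m,V)$ for $m\in G$, and composition given by the product in $G$. Call the arrows
$$[g]_U=(U,m(U,g),U^g)\qquad(g\in\mathcal L,\ U\le S_g)$$
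*old*, and the others *new*. Let $\mathcal L[G]$ be the disjoint union of $\mathcal L$ and the set of new arrows. By 2.2 there is a well-defined map $\pi:\Phi\to\mathcal L[G]$ which sends $[g]_U$ to $g$ and fixes the new arrows. An arrow is determined by its image together with either its source or its target.

A *lift* of a word in $\mathcal L[G]$ is a composable string of arrows which maps to it. Let $\mathbf D^+$ consist of $\mathbf D$ and the words having a lift. Define the product to be $\Pi$ on $\mathbf D$, and to be the image of the composite on a word with a lift. Since $[g]_U^{-1}=[g^{-1}]_{U^g}$, the inversions in $\mathcal L$ and $\Phi$ induce an inversion on $\mathcal L[G]$.

**Proposition 2.3.** (a) *$\mathcal L[G]$ is a partial group, and the inclusion of $\mathcal L$ is a $\Delta^+$-admissible homomorphism. The map $m\mapsto(R,m,R)\pi$ embeds $G$ as a subgroup and is the identity on $N_{\mathcal L}(R)$.*

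(b) *Suppose that $G$ is finite, $R\trianglelefteq G$, $N_S(R)$ is Sylow in $G$, and $G_R^*=N_{\mathcal L}(R)$ as partial groups. Then $(\mathcal L[G],\Delta^+,S)$ is an expansion of $\mathcal L$ in which the normalizer of $R$ is $G$. Its fusion system is generated by $\mathcal F$ and $\mathrm{Aut}_G(R)$.*

*Proof.* By 2.2, any lift of a word in $\mathbf D$ gives the product $\Pi$. If a word $w$ has two distinct lifts, then they differ at every object. All entries of $w$ are then in $\mathcal L$, and $S_w$ contains two conjugates of $R$, so $w\in\mathbf D$. Thus the product is well defined. Each axiom of a partial group concerns one word in the domain, and it is inherited from $\mathcal L$ or from $\Phi$. The rest of (a) is immediate.

Assume the hypothesis of (b). For an arrow $\phi=(U,m,V)$ and $u\in U$ we have $\phi^{-1}[u]_U\phi=[v]_V$, where $v$ is obtained by conjugating $u$ successively by $x_U$, $m$ and $x_V^{-1}$. So $\phi\pi$ conjugates $U$ onto $V$. We claim:

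(∗) In $\mathcal L[G]$, the set $S_g$ is unchanged for $g\in\mathcal L$, and it is $U$ for a new arrow $g=(U,m,V)$.

Let $s\in S$, and suppose that $(g^{-1},s,g)\in\mathbf D^+$ has product $t\in S$. If $g\in\mathcal L$ then $sg=gt$, and both products are defined in $\mathcal L$. Computing in $\mathcal L$ gives $S_g=S_{gt}=S_{sg}=(S_g)^{s^{-1}}$. Hence $(g^{-1},s,g)\in\mathbf D$ and $s\in S_g$.

If $g=(U,m,V)$ is new, then the lift is $(g^{-1},[s]_U,g)$ and its composite is $[t]_V$. So $s\in N_S(U)$, $t\in N_S(V)$, and $(s^{x_U})^m=t^{x_V}$. If $s\notin U$, it follows that $m\in G_R^*=N_{\mathcal L}(R)$ and that $(x_U,m,x_V^{-1})\in\mathbf D$ via $U\langle s\rangle$. Its product $h$ satisfies $[h]_U=g$, a contradiction. This proves (∗).

By (∗), $\Delta^+$ is closed under conjugation. A word which conjugates a member of $\Delta$ successively into $S$ is in $\mathbf D$, and a word which does so for a member of $R^{\mathcal F}$ has a lift. Thus $\mathcal L[G]$ is objective, with objects $\Delta^+$ and restriction $\mathcal L$. The normalizer of $S$ is still $N_{\mathcal L}(S)$, so $S$ is a maximal $p$-subgroup. The last assertions follow from the description of conjugation above. ∎

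**Lemma 2.4.** *Let $\mathcal L^+$ be an elementary expansion of $\mathcal L$. Let $\alpha:\mathcal L\to\mathcal H$ and $\gamma:M\to\mathcal H$ be homomorphisms of partial groups which agree on $M^*$. Assume that for all $U_0,\dots,U_n\in R^{\mathcal F}$ and $m_1,\dots,m_n\in M$, the concatenation of the triples*
$$(x_{U_{i-1}}\alpha,\ m_i\gamma,\ x_{U_i}^{-1}\alpha)\qquad(1\le i\le n)$$
*is in $\mathbf D(\mathcal H)$. Then $\alpha$ and $\gamma$ have a unique common extension to a homomorphism $\beta:\mathcal L^+\to\mathcal H$.*

*Proof.* For $g\in\mathcal L^+$ and $U\in R^{\mathcal F}$ with $U\le S_g$, define $m(U,g)\in M$ by the same formula as before. Then $g=x_Um(U,g)x_{U^g}^{-1}$ in $\mathcal L^+$. So we must set $\beta=\alpha$ on $\mathcal L$, and
$$g\beta=(x_U\alpha)(m(U,g)\gamma)(x_{U^g}^{-1}\alpha).$$
For $g\in\mathcal L$ this formula gives $g\alpha$, by 2.2. For $g\notin\mathcal L$ the only choice of $U$ is $S_g$. Hence $\beta$ is well defined, and it extends $\gamma$.

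Let $w\in\mathbf D^+-\mathbf D$, so that $S_w\in R^{\mathcal F}$. Concatenate the triples defining the images of the entries of $w$, using the successive conjugates of $S_w$. The resulting word is in $\mathbf D(\mathcal H)$. Multiplying out each triple gives the image of $w$. Cancelling the pairs $x_{U_i}^{-1}\alpha,\,x_{U_i}\alpha$ and multiplying the middle terms gives the triple defining $\Pi^+(w)\beta$. So $\beta$ is a homomorphism. ∎

## Section 3: Partial normal subgroups

**Lemma 3.1.** *Let $\mathcal N$ and $\mathcal N'$ be partial normal subgroups of a locality $(\mathcal L,\Delta,S)$. If $N_{\mathcal N}(P)\subseteq\mathcal N'$ for all fully normalized $P\in\Delta$, then $\mathcal N\subseteq\mathcal N'$.*

*Proof.* By conjugation the hypothesis holds for all $P\in\Delta$. Put $T=S\cap\mathcal N$. Suppose that $g\in\mathcal N-\mathcal N'$, with $P=S_g$ as large as possible, and put $P'=P^g$. Then $P'\neq P$, so $T$ lies in neither $P$ nor $P'$, by 1.1(c). Consequently $N_T(P)\not\le P$ and $N_T(P')\not\le P'$.

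Choose $f$ with $P^f$ fully normalized, write $f=nh$ as in 1.1(d), and put $Q=P^n$. The group $N_T(P^f)$ is Sylow in $N_{\mathcal N}(P^f)$. Conjugating by $h^{-1}$ shows that $N_T(Q)$ is Sylow in $N_{\mathcal N}(Q)$. We may therefore multiply $n$ and $g^{-1}n$ by elements of $N_{\mathcal N}(Q)$ to obtain $a,b\in\mathcal N$ with
$$P^a=(P')^b=Q,\qquad N_T(P)\le S_a,\qquad N_T(P')\le S_b.$$
Then $a,b\in\mathcal N'$ by the choice of $g$, and $a^{-1}gb\in N_{\mathcal N}(Q)\subseteq\mathcal N'$. So $g=a(a^{-1}gb)b^{-1}\in\mathcal N'$, a contradiction. ∎

**Proposition 3.2.** *Let $\mathcal L^+$ be any elementary expansion of $\mathcal L$. Then $\mathcal N^+\mapsto(\mathcal N^+\cap\mathcal L,\mathcal N^+\cap M)$ is a bijection from the partial normal subgroups of $\mathcal L^+$ to the pairs $(\mathcal N,K)$ with*
$$\mathcal N\trianglelefteq\mathcal L,\qquad K\trianglelefteq M,\qquad \mathcal N\cap M^*=K\cap M^*.$$

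*Proof.* The map is injective by 3.1. Let $(\mathcal N,K)$ be given, and put $T=S\cap\mathcal N$.

Suppose first that $T\le R$. For $U\in R^{\mathcal F}$ put $K_U=K^{x_U^{-1}}\trianglelefteq N_{\mathcal L^+}(U)$. As $K\trianglelefteq M$, we have $(K_U)^f=K_{U^f}$ whenever $f\in\mathcal L^+$ and $U\le S_f$. For $g\in N_{\mathcal L}(U)$ the conjugate $g^{x_U}$ is defined in $\mathcal L$ and lies in $M^*$. Hence
$$K_U\cap\mathcal L=N_{\mathcal N}(U).$$
Let $\mathcal N^+$ be the union of $\mathcal N$ and the groups $K_U$. Then $\mathcal N^+\cap\mathcal L=\mathcal N$, and moreover:

(∗) If $g\in\mathcal N^+$, $U\in R^{\mathcal F}$ and $U\le S_g$, then $g\in K_U$.

Indeed, if $g\in\mathcal N$ then $g$ normalizes $U$ by 1.1(c), since $T\le U$. If $g\notin\mathcal N$ then $g\notin\mathcal L$, so $S_g=U$, and $g$ can lie in no $K_V$ with $V\neq U$.

Each word in $\mathbf D^+$ is in $\mathbf D$ or is defined via a member of $R^{\mathcal F}$. By (∗), closure of $\mathcal N^+$ under products and conjugation thus follows from the corresponding properties of $\mathcal N$ and the groups $K_U$. So $\mathcal N^+\trianglelefteq\mathcal L^+$, and $\mathcal N^+\cap M=K$ by (∗).

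Now suppose that $T\not\le R$, and let $\rho:\mathcal L\to\overline{\mathcal L}$ be the projection with kernel $\mathcal N$. The group $T_0=N_T(R)=K\cap N_S(R)$ is Sylow in $K$, and $RT_0\in\Delta$. So $H=N_M(T_0)$ is a subgroup of $\mathcal L$, and $M=KH$ by the Frattini argument. The kernel of $\rho$ on $H$ is $K\cap H$. Therefore $\rho|_H$ extends to a homomorphism $\gamma:M\to H\rho$ with kernel $K$.

By 1.1(d), applied to $K\cap M^*\trianglelefteq M^*$, each $g\in M^*$ is a product $kh$ in $M^*$ with $k\in K\cap\mathcal N$ and $h\in H$. Then $g\rho=h\rho=g\gamma$. For $U\in R^{\mathcal F}$, the group $U\rho=(UT)\rho$ is an object of $\overline{\mathcal L}$, and $M\gamma$ normalizes $R\rho$. So 2.4 applies to $\rho$ and $\gamma$. The kernel of the resulting homomorphism is the required $\mathcal N^+$. ∎

**3.3 (Proof of Theorem B).** A partial normal subgroup yields a normal family by 1.1(a), and it is determined by that family by 3.1.

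Given a normal family $(K_P)$, use induction on $|\Delta|$. If $\Delta=\{S\}$ then $\mathcal L$ is a group and there is nothing to prove. Otherwise let $R\in\Delta$ be fully normalized of least order. Then $\mathcal L$ is an elementary expansion of its restriction $\mathcal L_0$ to $\Delta-R^{\mathcal F}$. By induction the restricted family comes from some $\mathcal N_0\trianglelefteq\mathcal L_0$.

Put $M=N_{\mathcal L}(R)$. For each object $Q$ of $M^*$, the partial normal subgroups $\mathcal N_0\cap M^*$ and $K_R\cap M^*$ meet $N_M(Q)$ in the equal groups $K_Q\cap M$ and $K_R\cap N_{\mathcal L}(Q)$. They coincide by 3.1. Now apply 3.2 to $(\mathcal N_0,K_R)$. ∎

## Section 4: The class $\mathfrak X$

**Proposition 4.1.** *Let $X$ be a finite group of order divisible by $p$.*

(a) *Suppose that $X\in\mathfrak X$ and $M/R=X$, with $R$ a finite $p$-group. Then $K\mapsto K\cap M_R^*$ is a bijection from the normal subgroups of $M$ to the partial normal subgroups of $M_R^*$.*

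(b) *If $X\notin\mathfrak X$, this fails for $R=\mathbb F_pX$ and $M=R\rtimes X$.*

*Proof.* The set $M^*$ is the preimage of $X^*$, and a word is in $\mathbf D(M^*)$ exactly when its image is in $\mathbf D(X^*)$. So images and preimages of partial normal subgroups are partial normal. The same holds for the quotient by any normal subgroup of $M$ contained in $R$.

(a) For injectivity it suffices to consider $K_1\le K_2$ with $K_1\cap M^*=K_2\cap M^*$. These groups have the same intersection with $R$. Their images in $X$ have the same intersection with $X^*$, so they are equal. Thus $K_1=K_2$.

Let $\mathcal N\trianglelefteq M^*$. Since $M=\langle M^*\rangle$, the group $\mathcal N\cap R$ is normal in $M$. As $\mathcal N$ is a union of its cosets, we may factor it out and assume that $\mathcal N\cap R=1$. Put $T=S_0\cap\mathcal N$. By 1.1(c), $\mathcal N$ centralizes $R$. If $1\ne t\in T$ and $t^m\in S_0$ with $m\in M$, then $m\in M^*$. So $T$ is strongly closed in $S_0$ with respect to $M$.

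As $X\in\mathfrak X$, there is $Y\trianglelefteq M$ with $Y\cap M^*=R\mathcal N$. Put $C=C_Y(R)$. Then $Y=RC$ by injectivity, and $C\cap S_0=Z(R)\times T$. Since $Z(R)$ is central in $C$ and $T$ is strongly closed, the focal subgroup theorem gives $O^p(C)[C,C]\cap S_0\le T$. Put $K=O^p(C)[C,C]T$. Then $K\cap S_0=T$, and $K$ is normal in $M=C\,N_M(C\cap S_0)$. Moreover $Y=R\times K$.

Let $Q$ be a fully normalized object of $M^*$. Both $N_K(Q)$ and $N_{\mathcal N}(Q)$ are normal complements to $R$ in $N_Y(Q)$, with Sylow subgroup $N_T(Q)$. So both equal $O^p(N_Y(Q))N_T(Q)$. By 3.1, $K\cap M^*=\mathcal N$.

(b) Suppose the map is bijective, and put $X_0=\langle X^*\rangle$. The subgroup $\mathbb F_pX_0$ of $R$ is partial normal in $M^*$. It is therefore the intersection of $R$ with a normal subgroup of $M$, which forces $X_0=X$. Restricting the bijection to the subgroups containing $R$ now shows that $X\in\mathfrak X$. ∎

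Let $\mathcal A$ be the poset of non-identity elementary abelian $p$-subgroups of $X$, and let $\mathcal A_2$ consist of its non-cyclic members. By [Qu], $\mathcal A$ is homotopy equivalent to $\mathcal S_p(X)$.

**Lemma 4.2.** *Assume that $\mathcal S_p(X)$ is simply connected and $O_p(X)=1$. Then $\mathcal A_2$ has an $X$-invariant connected component $\mathcal C$ with the following properties.*

(a) *Each member of $\mathcal C$ lies in a member of rank at least $3$.*

(b) *If a subgroup $Y$ of order $p$ lies in no member of $\mathcal C$, then it lies in a unique $B\in\mathcal A_2$. Some subgroup $Z$ of order $p$ in $B$ lies in a member of $\mathcal C$.*

*Proof.* Form the bipartite graph whose vertices are the subgroups of order $p$ and the components of $\mathcal A_2$, joining a subgroup to a component if it lies in one of its members. This graph is connected, because $\mathcal A$ is.

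Fix an edge $(Z_0,\mathcal C_0)$. Define an integral $1$-cochain on $\mathcal A$ with value $1$ on the chains $Z_0<B$ with $B\in\mathcal C_0$, and value $0$ on all others. It is a cocycle, since the upper two terms of any chain of three groups lie in one component of $\mathcal A_2$. So it is the coboundary of a function on $\mathcal A$. That function is constant on components of $\mathcal A_2$, and on the graph it changes across the chosen edge only. Thus no edge lies on a cycle, and the graph is a tree.

As $X$ preserves the bipartition, it fixes a vertex. Since $O_p(X)=1$, this vertex is a component $\mathcal C$ with more than one member. This gives (a).

Let $S$ be any Sylow $p$-subgroup of $X$. It contains a member $A_0$ of $\mathcal C$ of rank at least $3$, and hence it has a normal subgroup $U\cong C_p\times C_p$ [Gor, 5.4.10]. Each $A\in\mathcal A$ of rank at least $3$ in $S$ is joined to $U$ in $\mathcal A_2$ by
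$$A\ge C_A(U)\le C_A(U)U\ge U.$$
So $\mathcal C$ contains all members of $\mathcal A$ of rank at least $3$. Any other component consists of one maximal member $B$ of $\mathcal A$.

Choose $S$ containing such a $B$, and let $Z\le Z(S)$ have order $p$. Then $Z\le B$ and $ZA_0\in\mathcal C$. Thus every other component is at distance $2$ from $\mathcal C$ in the tree. A vertex $Y$ as in (b) is then at distance $3$, and all its neighbours are closer to $\mathcal C$. It therefore has just one neighbour, and (b) follows. ∎

We need the Signalizer Functor Theorem of Goldschmidt, Glauberman and McBride ([Mc]; see also [Fl]) in the following form. *Let $A\le X$ be elementary abelian of order at least $p^3$. For $1\ne a\in A$ let $\theta(a)$ be an $A$-invariant $p'$-subgroup of $C_X(a)$, with $\theta(a)\cap C_X(b)\le\theta(b)$ for all $a,b\ne1$. Then the groups $\theta(a)$ generate a $p'$-group $W$, and $C_W(a)=\theta(a)$.*

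We also use coprime generation: a $p'$-group acted on by a non-cyclic elementary abelian $p$-group $B$ is generated by the centralizers of the non-identity elements of $B$ [Gor, 6.2.4].

**Theorem 4.3.** *If $\mathcal S_p(X)$ is simply connected, then $X\in\mathfrak X$.*

*Proof.* By 1.3, $X=\langle X^*\rangle$. If $O_p(X)\ne1$ then $X^*=X$, so assume that $O_p(X)=1$. Let $\mathcal C$ be as in 4.2, and let $S$ be the Sylow subgroup defining $X^*$.

Let $K_1\le K_2$ be normal subgroups with $K_1\cap X^*=K_2\cap X^*$, and put $T=S\cap K_1=S\cap K_2$. If $T\ne1$ then $K_2=K_1N_{K_2}(T)=K_1$, since $N_X(T)\subseteq X^*$. If $T=1$ then $K_2$ is a $p'$-group, and coprime generation gives $K_2=\langle K_2\cap X^*\rangle\le K_1$. This proves injectivity.

Now let $\mathcal N\trianglelefteq X^*$. Suppose first that $S\cap\mathcal N\ne1$. Then the identity subgroup is an object of $X^*/\mathcal N$, so this quotient is a group. By 1.3 the projection extends to $X$, and the kernel of the extension meets $X^*$ in $\mathcal N$.

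Suppose that $S\cap\mathcal N=1$. For $1\ne Q\le S$ put $\Theta(Q)=N_{\mathcal N}(Q)$. If $Q^g\le S$ then $g\in X^*$ and $\Theta(Q)^g=\Theta(Q^g)$. So $\Theta$ extends equivariantly to all non-identity $p$-subgroups of $X$. Taking a fully normalized conjugate shows that $\Theta(Q)$ is a normal $p'$-subgroup of $N_X(Q)$. It therefore centralizes $Q$, and
$$\Theta(Q')=C_{\Theta(Q)}(Q')\qquad\text{whenever }1\ne Q\le Q'.\tag{1}$$

For $B\in\mathcal C$ let $W_B$ be generated by the groups $\Theta(Z)$ with $Z\le B$ of order $p$. If $A\in\mathcal C$ has rank at least $3$, then (1) and the Signalizer Functor Theorem show that $W_A$ is a $p'$-group with $C_{W_A}(Z)=\Theta(Z)$ for all such $Z\le A$. Coprime generation gives $W_A=W_B$ for every non-cyclic $B\le A$. As $\mathcal C$ is connected and $X$-invariant, $W=W_B$ is independent of $B\in\mathcal C$ and normal in $X$. By 4.2(a), $W$ is a $p'$-group, and $C_W(Z)=\Theta(Z)$ whenever $Z$ has order $p$ and lies in a member of $\mathcal C$.

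Let $Y$, $B$ and $Z$ be as in 4.2(b). Then $B\trianglelefteq N_X(Y)$, so the normal $p'$-subgroups $\Theta(Y)$ and $C_W(Y)$ of $N_X(Y)$ centralize $B$. Hence
$$\Theta(Y)=\Theta(B)=C_{\Theta(Z)}(B)=C_W(B)=C_W(Y).$$
By (1) we now have $\Theta(Q)=C_W(Q)=N_W(Q)$ for all $1\ne Q\le S$. So $W\cap X^*=\mathcal N$ by 3.1. ∎

## Section 5: Theorem A

**5.1 (Proof of Theorem A2).** For (b) we may assume that the expansion is elementary. By 4.1(a), each $\mathcal N\trianglelefteq\mathcal L$ belongs to exactly one pair $(\mathcal N,K)$ as in 3.2. So restriction is bijective. It preserves intersections, and hence it is an isomorphism of posets. Point (a) follows from (b) and 4.3.

For (c) take $M$ and $R$ as in 4.1(b). With the overgroups of $R$ as objects, $M$ is a proper locality, since $R$ is normal and self-centralizing. It is an expansion of $M_R^*$ whose only new object is $R$, and restriction is not bijective. ∎

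**Lemma 5.2.** *Let $\mathcal L^+$ be a tight expansion of a locality $\mathcal L$ on $\mathcal F$.*

(a) *Each $g\in\mathcal L^+$ is the product of a word $v\in\mathbf W(\mathcal L)$ with $S_v=S_g$. In particular $\mathcal L^+$ is generated by $\mathcal L$ and has fusion system $\mathcal F$.*

(b) *$\mathcal L^+$ is free over $\mathcal L$.*

*Proof.* Suppose first that the expansion is elementary. If $g\notin\mathcal L$, put $U=S_g$. By 1.3, $m(U,g)=h_1\cdots h_k$ with $h_i\in M^*$. The word $(x_U,h_1,\dots,h_k,x_{U^g}^{-1})$ then proves (a).

Let $\alpha:\mathcal L\to\mathcal H$ be $\Delta^+$-admissible. All words in $M^*$ are carried into $\mathbf D(\mathcal H)$, so the products of their images form a subgroup $Y$ of $\mathcal H$. By 1.3, $\alpha|_{M^*}$ extends to $\gamma:M\to Y$. Each concatenation in 2.4 is obtained, by multiplying out subwords, from the image of a word $w\in\mathbf W(\mathcal L)$ with $U_0\le S_w$. So 2.4 extends $\alpha$ to $\mathcal L^+$. The extension is unique by (a).

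In general, pass through a sequence of elementary expansions, each of which is tight. Substituting words for entries gives (a). By (a), the extension of a $\Delta^+$-admissible homomorphism to an intermediate locality is again $\Delta^+$-admissible. So (b) follows by induction. ∎

**5.3 (Proof of Theorem A1).** We begin with (b). The inclusion $\mathcal L\to\widetilde{\mathcal L}$ is admissible, so it has a unique extension $\beta$ by 5.2. The kernel of $\beta$ meets $\mathcal L$ trivially, and so it is trivial by the injectivity in Theorem A2. Thus $\beta$ is injective on every subgroup of $\mathcal L^+$.

Let $g\in\mathcal L^+$ and $P=S_g$. Then $P\le S_{g\beta}$, and $g$ and $g\beta$ induce the same map on $P$. Let $s\in N_{S_{g\beta}}(P)$. The elements $s^g$ and $s^{g\beta}$ both lie in the group $N_{\mathcal L^+}(P^g)$, the second in $S$, and they have the same image under $\beta$. Hence $s^g\in S$ and $s\in P$. This shows that $S_{g\beta}=S_g$.

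It follows that a word is in $\mathbf D(\mathcal L^+)$ exactly when its image is in $\mathbf D(\widetilde{\mathcal L})$. If $g\beta=h\beta$, then $g^{-1}h$ is therefore defined and in the kernel, so $g=h$. Thus $\beta$ is an isomorphism onto a partial subgroup, which is generated by $\mathcal L$ by 5.2(a). If $\widetilde{\mathcal L}$ is tight, this partial subgroup is all of $\widetilde{\mathcal L}$.

For (a), choose a tight expansion $(\widehat{\mathcal L},\widehat\Delta,S)$ with $|\widehat\Delta|$ as large as possible. Its restrictions give tight expansions to all $\mathcal F$-closed sets between $\Delta$ and $\widehat\Delta$.

Suppose that $(\mathcal L^+,\Delta^+,S)$ is tight and $\Delta^+\not\subseteq\widehat\Delta$. Put $\Gamma=\Delta^+\cap\widehat\Delta$, and identify the two restrictions to $\Gamma$ by (b). Let $R\in\Delta^+-\widehat\Delta$ be fully normalized of greatest order, and put $M=N_{\mathcal L^+}(R)$. Every strict overgroup of a conjugate of $R$ is in $\Gamma$. So Hypothesis 2.1 holds for $\widehat{\mathcal L}$ and $R$. Moreover the partial group $N_{\widehat{\mathcal L}}(R)$ may be computed in the restriction to $\Gamma$, where it is $M_R^*$. By 2.3(b), $\widehat{\mathcal L}[M]$ is a larger tight expansion of $\mathcal L$. This contradiction and 5.2(a) prove (a).

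One implication in (c) is 5.2(b). For the other, write the given expansion as a sequence of elementary expansions $\mathcal L=\mathcal L_0\subseteq\mathcal L_1\subseteq\cdots$, all free over $\mathcal L$. Assume inductively that $\mathcal L_i$ is tight. It is then generated by $\mathcal L$, so $\mathcal L_{i+1}$ is free over $\mathcal L_i$. It thus suffices to show that a free elementary expansion $\mathcal L^+$ of $\mathcal L$ is tight.

Put $M_0=\langle M^*\rangle\le M$ and $G=M*_{M_0}M$. Lemma 2.4 applies to the inclusion $\mathcal L\to\mathcal L[G]$ together with either of the two embeddings $M\to G$, because $x_U=(U,1,R)\pi$ and so the words in question have lifts. By 2.3(a) and freeness the two extensions agree. Hence $M_0=M$.

The map $M^*\to\widetilde M$ is injective, since its composite with $\epsilon$ is. So we may form $\mathcal L[\widetilde M]$, and the inclusion of $\mathcal L$ extends to $\beta:\mathcal L^+\to\mathcal L[\widetilde M]$. This map sends a product in $M$ of elements of $M^*$ to the same product in $\widetilde M$. Thus $\beta|_M$ is inverse to $\epsilon$, and the expansion is tight by 1.3. ∎

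This gives a procedure for finding $\widehat\Delta$. Whenever $R$ satisfies 2.1, form the group $G$ presented by the multiplication table of $N_{\mathcal L}(R)$, and pass to $\mathcal L[G]$ if the conditions of 2.3(b) hold. By 1.3 these are exactly the tight elementary expansions. By Theorem A1 the final result does not depend on the order of the steps.

## Section 6: Objective characteristic $p$

Recall from II.2.7 that characteristic $p$ is inherited by normal subgroups and by normalizers of $p$-subgroups. By II.2.3, in a locality of objective characteristic $p$, a subgroup of $S$ which is normal in the fusion system is normalized by the whole locality.

**Lemma 6.1.** *Let $(\mathcal L,\Delta,S)$ be a locality on $\mathcal F$ of objective characteristic $p$. If $R$ is $\mathcal F$-centric and $R\trianglelefteq Q\in\Delta$, then $C_{N_{\mathcal L}(Q)}(R)=Z(R)$.*

*Proof.* This centralizer $C$ is of characteristic $p$. Let $C_0$ be a Sylow $p$-subgroup of $C$. By 1.1(b) and Sylow's theorem there is $g$ with $Q\le S_g$ and $(C_0R)^g\le S$. As $R$ is centric, $C_0=Z(R)$. So $O_p(C)=Z(R)$ is central in $C$, and $C=Z(R)$. ∎

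**Lemma 6.2.** *Let $\mathcal S_p(X)$ be simply connected, and let $V$ be an $X$-module of $p$-power order. The cokernel of $H^2(X;V)\to H^2(X^*;V)$ is $\mathrm{Hom}_X(H_2(\mathcal S_p(X);\mathbb Z),V)$.*

*Proof.* With $E$ as in 1.3, $H^n(X^*;V)$ is the cohomology of $E/X$ with local coefficients $V$. As $E$ is simply connected, the spectral sequence of the covering gives an exact sequence
$$H^2(X;V)\to H^2(X^*;V)\to\mathrm{Hom}_X(H_2(E),V)\to H^3(X;V)\to H^3(X^*;V).$$
The last map is injective, because restriction to a Sylow $p$-subgroup factors through it. ∎

**6.3 (Proof of Theorem C).** By the definitions, a fully normalized $R\in\mathcal F^s$ either lies in $\mathcal F^{cr}$ or satisfies $O_p(N_{\mathcal F}(R))>R$. Suppose that $R$ is a new object of an expansion $\mathcal L^+$ on $\mathcal F$ of objective characteristic $p$. In the first case $N_{\mathcal L^+}(R)/R\cong X_R$, by 6.1. In the second, $O_p(N_{\mathcal L^+}(R))>R$ by II.2.2 and II.2.3. This proves (b). The last sentence of the theorem follows from 6.2.

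For (a) we may add one class at a time, and so assume Hypothesis 2.1. Put $\mathcal H=N_{\mathcal L}(R)$ and $S_0=N_S(R)$. By 2.3(b) it suffices to find a finite group $M$ of characteristic $p$, with Sylow subgroup $S_0$ and with $R\trianglelefteq M$, such that $M_R^*=\mathcal H$ and $\mathrm{Aut}_M(R)\le\mathrm{Aut}_{\mathcal F}(R)$.

The locality $\mathcal H$ has objective characteristic $p$ and fusion system $N_{\mathcal F}(R)$. If $O_p(N_{\mathcal F}(R))>R$, then $\mathcal H$ normalizes this object. So $\mathcal H$ is a group, and we take $M=\mathcal H$.

Now let $R\in\mathcal F^{cr}$, and put $X=X_R$ and $\overline S=S_0/R\le X$. By the model theorem [BCGLO, Proposition C] there is a finite group $M_0$ with Sylow subgroup $S_0$ and fusion system $N_{\mathcal F}(R)$, in which $R$ is normal and $C_{M_0}(R)\le R$. Thus $M_0/R=X$. Conjugation on $R$ defines a homomorphism $\alpha:\mathcal H\to X^*$. We claim:

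(∗) $\alpha$ is onto, its fibres are the cosets of $R$, and a word is in $\mathbf D(\mathcal H)$ exactly when its image is in $\mathbf D(X^*)$.

Let $x\in X^*$, and let $Q\in\Delta$ be the preimage of $\overline S_x$ in $S_0$. A preimage of $x$ in $M_0$ induces an $\mathcal F$-homomorphism $Q\to S_0$. By 1.1(b) this is $c_h$ for some $h\in\mathcal H$, and $h\alpha=x$. Suppose that also $g\alpha=x$, and put $P=(S_0)_g$. Then $P\le Q$ and $P^g=P^h$. So $gh^{-1}$ lies in $N_{\mathcal H}(P)$ and induces an inner automorphism of $R$. By 6.1, $g\in Rh$. In particular $(S_0)_g=Q$ for every $g$ over $x$, and (∗) follows.

Choose sections $\sigma_0:X\to M_0$ and $\sigma:X^*\to\mathcal H$ which preserve the identity, so that $\sigma_0(x)$ and $\sigma(x)$ induce the same automorphism of $R$. Let $f_0$ and $f$ be the corresponding factor sets; thus $\sigma(x)\sigma(y)=\sigma(xy)f(x,y)$ for $(x,y)\in\mathbf D(X^*)$. Then $f=f_0z$ with $z$ taking values in $Z(R)$. Associativity shows that $z$ is a $2$-cocycle on $X^*$.

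Every $1$-cochain on $X^*$ extends to $X$. The hypothesis therefore implies that $z$ itself extends to a cocycle on $X$. Now $f_0z$, with the same automorphisms of $R$, is a factor set on all of $X$. It defines a group $M$ of pairs $(x,r)$, with $M/R=X$. By (∗), the map $\sigma(x)r\mapsto(x,r)$ is an isomorphism $\mathcal H\to M_R^*$. As $C_M(R)\le R$ and $\mathrm{Aut}_M(R)=\mathrm{Aut}_{\mathcal F}(R)$, this group is as required. ∎

**Proposition 6.4.** *Let $X=\langle X^*\rangle$ act faithfully on a finite abelian $p$-group $V$, and suppose that $H^2(X;V)\to H^2(X^*;V)$ is not onto. Then there is a locality $(\mathcal L,\Delta,S)$ of objective characteristic $p$ on a saturated fusion system $\mathcal F$, with $V\in\mathcal F^c$ and $\mathrm{Out}_{\mathcal F}(V)=X$, for which the conclusion of Theorem C(a) fails with $\Delta^+=\Delta\cup\{V\}$.*

*Proof.* Choose a normalized cocycle $z$ on $X^*$ whose class is not in the image. Let $\mathcal L=X^*\times V$, with the product defined by $z$ on those words whose image is in $\mathbf D(X^*)$. Let $S$ be the preimage of the Sylow subgroup of $X^*$, and let $\Delta$ consist of the strict overgroups of $V$ in $S$. This is a locality, and it has objective characteristic $p$ because the action is faithful. In its fusion system $\mathcal F$, the subgroup $V$ is normal and centric, with $\mathrm{Aut}_{\mathcal F}(V)=X$.

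By II.6.3, $\mathcal F$ is $\Delta$-saturated and $\Delta$-generated. The subgroup $V$ is fully automized. It is also receptive: if $x\in X$ has $N_x>V$, then $x\in X^*$, and a preimage of $x$ conjugates $N_x$ into $S$. If $P$ is centric and does not contain $V$, then $\mathrm{Aut}_V(P)$ is a normal $p$-subgroup of $\mathrm{Aut}_{\mathcal F}(P)$, contained in $\mathrm{Aut}_S(P)$ but not in $\mathrm{Inn}(P)$. These are the hypotheses of the saturation criterion [BCGLO, Theorem 2.2] (II.6.4) for the set $\Delta^+$. So $\mathcal F$ is saturated.

In an expansion as in C(a), the normalizer $M$ of $V$ would satisfy $M/V=X$ and $M_V^*=\mathcal L$. The class of this group extension would restrict to the class of $z$, contrary to our choice. ∎

## Section 7: Examples

In all of these examples $p=2$.

**Example 7.1.** *Connectivity cannot replace simple connectivity.* In both $PSL_2(11)$ and $PSL_2(13)$, a Sylow subgroup $S$ is a fours group with normalizer $A_4$, and the centralizer of an involution is a maximal subgroup, dihedral of order $12$. Lemma 2.4, applied in both directions, shows that the two punctured groups are isomorphic. So one locality has two non-isomorphic expansions to the same objects, on the same fusion system, each generated by it. The two posets are connected by 1.3.

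Moreover, the groups $K_S=1$ and $K_Z=O_3(N_X(Z))$, for $|Z|=2$, form a normal family. By Theorem B it defines a proper non-identity partial normal subgroup of the punctured group, which extends to neither simple group.

**Example 7.2.** *Theorem A2(b) is strictly more general than A2(a).* Let $X=GL_3(2)$, whose building is a connected graph with cycles. The normalizers of non-identity $2$-subgroups are isomorphic to $D_8$ or $\mathrm{Sym}(4)$, and the only strongly closed subgroups are $1$ and $S$. A normal subgroup of either of these two groups is trivial if it has odd order, and is the whole group if it has odd index. So there are just two normal families, and $X\in\mathfrak X$.

**Example 7.3.** *Simple connectivity does not suffice in Theorem C(a).* Let $X=GL_4(2)$. Then $\mathcal S_2(X)$ is homotopy equivalent to a wedge of $2$-spheres, and $V=H_2(\mathcal S_2(X);\mathbb Z)\otimes\mathbb F_2$ is the Steinberg module. By 6.2, Proposition 6.4 applies to $X$ and $V$.

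**Example 7.4.** *For non-proper $\mathcal L$, an expansion to $\mathcal F^s$ need not exist even if $\mathcal F^{cr}\subseteq\Delta$.* Let $S=\langle a,b\rangle$ be a fours group, let $Z$ have order $3$, and start with the locality $S\times Z$ having the single object $S$. Define groups $M_t=K_t\rtimes S$, with $t$ acting trivially on $K_t$ and $C_{K_t}(S)=Z$, as follows.

- $K_a$ is extraspecial of order $27$ and exponent $3$, with centre $Z$, and $b$ inverts $K_a/Z$.
- $K_b=C_7\rtimes Z$ is non-abelian, and $a$ inverts $C_7$.
- $K_{ab}=Z$.

Three applications of 2.3(b) give a locality $\mathcal L$ on the non-identity subgroups of $S$, with $C_{\mathcal L}(t)=M_t$. Its fusion system $\mathcal F$ is trivial. So $\mathcal F^{cr}=\{S\}$, and every subgroup of $S$ is subcentric.

An expansion to $\mathcal F^s$ would be a finite group with these centralizers and with Sylow normalizer $S\times Z$. By Burnside's theorem it would have a normal $2$-complement $K$. The Brauer–Wielandt formula gives
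$$|K|=|K_a||K_b||K_{ab}|/|Z|^2=27\cdot7.$$
The Sylow $7$-subgroup of $K$ is then normal, and hence centralized by $[K_a,K_a]=Z$. This contradicts the structure of $K_b$.

## References

[As] M. Aschbacher, *Simple connectivity of $p$-group complexes*, Israel J. Math. 82 (1993).

[BCGLO] C. Broto, N. Castellana, J. Grodal, R. Levi, B. Oliver, *Subgroup families controlling $p$-local finite groups*, Proc. London Math. Soc. 91 (2005).

[BLO] C. Broto, R. Levi, B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003).

[Br] K. S. Brown, *Presentations for groups acting on simply-connected complexes*, J. Pure Appl. Algebra 32 (1984).

[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013).

[Ch2] A. Chermak, *Finite localities I*, arXiv:1505.07786.

[Ch3] A. Chermak, *Finite localities II*, arXiv:1505.08110.

[Ch4] A. Chermak, *Discrete localities II*, arXiv:2203.11929.

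[Fl] P. Flavell, *A new proof of the Nonsolvable Signalizer Functor Theorem*, arXiv:1609.08311.

[Gor] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[Gr] J. Grodal, *Endotrivial modules for finite groups via homotopy theory*, J. Amer. Math. Soc. 36 (2023).

[He1] E. Henke, *Subcentric linking systems*, Trans. Amer. Math. Soc. 371 (2019).

[He2] E. Henke, *Extensions of homomorphisms between localities*, arXiv:2006.12626.

[HLL] E. Henke, A. Libman, J. Lynd, *Punctured groups for exotic fusion systems*, arXiv:2201.07160.

[Mc] P. P. McBride, *Nonsolvable signalizer functors on finite groups*, J. Algebra 78 (1982).

[Mo] R. Molinier, *Alperin's fusion theorem for localities*, arXiv:1603.02599.

[Qu] D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978).
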